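# A short proof of Γ-convergence for higher order nonlocal phase transitions, including the endpoint $s=3/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Dipierro, Freguglia, Inversi and Valdinoci proved that, for $0<s<3/4$, adding the squared $L^2$-norm of the first variation to the fractional Allen–Cahn energy does not change its Γ-limit. We prove this by a single penalized minimization. The derivative of the penalty vanishes at the wells, so the Euler–Lagrange equation bounds the first variation in terms of the potential energy. The argument is the same for all $s$ and all sets, and it also settles the endpoint $s=3/4$.

## 1. Setting and results

Let $s\in(0,1)$ and $\varepsilon\in(0,1)$, and let $\Omega\subset\mathbb R^d$ be bounded and open. Let $W\in C^3(\mathbb R)$ satisfy $W\ge0$, $\{W=0\}=\{\pm1\}$ and $W''(\pm1)>0$. By Taylor's formula at $\pm1$, there is a constant $C_W$ such that
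$$
(1-t^2)^2\le C_W\,W(t)\qquad\text{for }|t|\le1. \tag{1}
$$

Write
$$
(-\Delta)^su(x)=\gamma_{d,s}\,\mathrm{P.V.}\!\int_{\mathbb R^d}\frac{u(x)-u(y)}{|x-y|^{d+2s}}\,dy,
\qquad
\gamma_{d,s}=\frac{s\,4^s\,\Gamma(\frac d2+s)}{\pi^{d/2}\,\Gamma(1-s)} .
$$
With $Q=(\mathbb R^d\times\mathbb R^d)\setminus(\Omega^c\times\Omega^c)$, set
$$
K(u)=\frac{\gamma_{d,s}}4\iint_Q\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy .
$$
For weights $\alpha_\varepsilon,\beta_\varepsilon>0$, define
$$
\mathcal F_\varepsilon(u)=\alpha_\varepsilon\Big(K(u)+\varepsilon^{-2s}\int_\Omega W(u)\,dx\Big),
\qquad
\mathcal G_\varepsilon(u)=\beta_\varepsilon\int_\Omega\big((-\Delta)^su+\varepsilon^{-2s}W'(u)\big)^2dx .
$$
As in [3], we put $\mathcal G_\varepsilon(u)=+\infty$ unless $u\in L^\infty(\mathbb R^d)\cap C^2(\Omega)$. The results and proofs are unchanged if $\mathcal G_\varepsilon$ is instead understood in the sense of distributions.

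The key quantity is
$$
\theta_\varepsilon:=\beta_\varepsilon\,\varepsilon^{2s}\,\alpha_\varepsilon^{-3}.
$$
The weights used in [2, 3] for $s\le 3/4$ are listed below. In every row, $\theta_\varepsilon\to0$ as $\varepsilon\to0$.

| range | $\alpha_\varepsilon$ | $\beta_\varepsilon$ | $\theta_\varepsilon$ |
|---|---|---|---|
| $0<s<1/2$ | $1$ | $1$ | $\varepsilon^{2s}$ |
| $s=1/2$ | $\lvert\log\varepsilon\rvert^{-1}$ | $1$ | $\varepsilon\lvert\log\varepsilon\rvert^{3}$ |
| $1/2<s<3/4$ | $\varepsilon^{2s-1}$ | $1$ | $\varepsilon^{3-4s}$ |
| $s=3/4$ | $\varepsilon^{1/2}$ | $\lvert\log\varepsilon\rvert^{-1}$ | $\lvert\log\varepsilon\rvert^{-1}$ |

For a Borel set $E\subset\mathbb R^d$, let $\chi_E=1$ on $E$ and $\chi_E=-1$ on $E^c$. Define
$$
\mathcal F_0(E)=
\begin{cases}
c_\star\operatorname{Per}(E,\Omega), & s\ge1/2,\\[2pt]
\gamma_{d,s}\operatorname{Per}_{2s}(E,\Omega), & s<1/2 .
\end{cases}
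$$
Here $c_\star>0$ is the constant in the Savin–Valdinoci theorem, recalled as (A) below, and
$$
\operatorname{Per}_{2s}(E,\Omega)=2\iint_{(E\times E^c)\cap Q}\frac{dx\,dy}{|x-y|^{d+2s}}=\frac{K(\chi_E)}{\gamma_{d,s}} .
$$

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $0<s\le3/4$, with the weights in the table. For every Borel set $E\subset\mathbb R^d$,*
$$
\Gamma\text{-}\lim_{\varepsilon\to0^+}(\mathcal F_\varepsilon+\mathcal G_\varepsilon)(\chi_E)=\mathcal F_0(E)
$$
*in the topology of $L^1_{\rm loc}(\mathbb R^d)$.*

Let $X$ be the set of measurable functions $\mathbb R^d\to[-1,1]$. We deduce Theorem 1 from the following statement.

**Theorem 2.** *Let $d\ge1$ and $s\in(0,1)$, let $\Omega$ be any bounded open set, and let $\alpha_\varepsilon,\beta_\varepsilon>0$ be any weights with $\theta_\varepsilon\to0$. Suppose that $v_\varepsilon\in X$, that $v_\varepsilon\to\chi_E$ in $L^1_{\rm loc}(\mathbb R^d)$, and that $\limsup_{\varepsilon\to0}\mathcal F_\varepsilon(v_\varepsilon)<\infty$. Then, for small $\varepsilon$, there are $u_\varepsilon\in X\cap C^2(\Omega)$, equal to $v_\varepsilon$ outside $\Omega$, such that*
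$$
u_\varepsilon\to\chi_E\ \text{ in }L^1_{\rm loc}(\mathbb R^d),
\qquad
\mathcal F_\varepsilon(u_\varepsilon)\le\mathcal F_\varepsilon(v_\varepsilon)+o(1),
\qquad
\mathcal G_\varepsilon(u_\varepsilon)\to0 .
$$

The assumptions in Theorem 1 that $d\ge2$ and that $\Omega$ is Lipschitz are those of [7]. They serve only to identify the Γ-limit of $\mathcal F_\varepsilon$ alone.

### Previous results

Savin and Valdinoci [7] proved that $\mathcal F_\varepsilon$ Γ-converges to $\mathcal F_0$.

For $3/4\le s<1$, Chan, Freguglia and Inversi [3] bounded the Γ-limsup of $\mathcal F_\varepsilon+\mathcal G_\varepsilon$ on bounded $C^2$ sets by $c_\star\operatorname{Per}$ plus a positive multiple of the Willmore energy. They asked whether this bound is the Γ-limit.

For $s<3/4$, Theorem 1 is the main theorem of Chan, Dipierro, Freguglia, Inversi and Valdinoci [2]. To my knowledge, theirs is the only previous proof. It approximates $E$ by smooth sets and composes the one-dimensional optimal profile with a modified distance function, which is then optimized. It requires sharp asymptotics of the profile and an expansion of $(-\Delta)^s$ in Fermi coordinates, with separate arguments for $s<1/2$, $s=1/2$ and $s>1/2$.

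### What is new

1. **The proof.** It uses no optimal profile, distance function, curvature expansion or approximation by smooth sets. It has no case distinction in $s$ and uses no result of [2] or [3].
2. **The endpoint $s=3/4$.** Taking for $E$ a ball compactly contained in $\Omega$, Theorem 1 answers the question of [3, Section 1, comment (d)] negatively at this exponent. It also shows that the Willmore lower bound asked about in the introduction of [2] fails at $s=3/4$ for every positive constant.
3. **Larger weights.** Any $\beta_\varepsilon=o(\alpha_\varepsilon^3\varepsilon^{-2s})$ is allowed. For $s<3/4$ this includes weights that diverge like a power of $1/\varepsilon$. We also do not need $W$ to be even.

Penalizing a functional to find points with small first variation is the idea behind Moreau–Yosida regularization and Ekeland's principle [5]. Forcing terms proportional to $\sqrt{W(u)}$ are known from phase-field approximations of mean curvature flow; see Brassel–Bretin [1] and Takasao [9]. The proof below combines these two ideas.

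## 2. Results used

We quote three standard results, none of which involves $\mathcal G_\varepsilon$.

**(A) The Γ-limit of $\mathcal F_\varepsilon$** [7, Theorem 1.2]. *In the setting of Theorem 1, every family $v_\varepsilon\in X$ converging to $\chi_E$ in $L^1_{\rm loc}(\mathbb R^d)$ satisfies $\liminf\mathcal F_\varepsilon(v_\varepsilon)\ge\mathcal F_0(E)$. Some such family satisfies $\limsup\mathcal F_\varepsilon(v_\varepsilon)\le\mathcal F_0(E)$.*

Our $\mathcal F_\varepsilon$ is $\gamma_{d,s}/2$ times the functional of [7] with potential $2W/\gamma_{d,s}$. Result (A) defines $c_\star$ and is also the starting point of [2].

**(B) Compactness** [4, Theorem 7.1]. *For a ball $B$, the embedding $H^s(B)\subset L^2(B)$ is compact.*

**(C) Interior regularity** (Silvestre [8], in the local form of [6, Corollaries 2.4 and 2.5]). *Let $u\in L^\infty(\mathbb R^d)$ and $h\in L^\infty(\Omega)$ satisfy $(-\Delta)^su=h$ in $\Omega$ in the sense of distributions. Then:*

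- *$u\in C^a_{\rm loc}(\Omega)$ for every $a\in(0,2s)$;*
- *if $u,h\in C^a_{\rm loc}(\Omega)$, where $a>0$ and neither $a$ nor $a+2s$ is an integer, then $u\in C^{a+2s}_{\rm loc}(\Omega)$.*

In [6] these are stated as estimates for smooth functions. The form above follows by applying them to mollifications of $u$. We use (C) only qualitatively, at fixed $\varepsilon$, to place our functions in $C^2(\Omega)$.

## 3. Proofs

Let $T(t)=\max\{-1,\min\{t,1\}\}$. Since $T$ is 1-Lipschitz, $K(Tu)\le K(u)$ for every $u$.

For $g,u\in X$, define the penalty
$$
P_g(u)=\int_\Omega\big(2-g\,(3u-u^3)\big)\,dx .
$$
It is nonnegative because $|3t-t^3|\le2$ on $[-1,1]$.

**Lemma.** *Fix $\varepsilon$, a number $\lambda>0$, a function $g\in X\cap C^\infty(\mathbb R^d)$, and $v\in X$ with $\mathcal F_\varepsilon(v)<\infty$. Then $\mathcal F_\varepsilon+\lambda P_g$ has a minimizer $u$ among the functions in $X$ that equal $v$ outside $\Omega$. Moreover, $u\in C^2(\Omega)$ and*
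$$
\mathcal G_\varepsilon(u)\le9C_W\,\lambda^2\,\theta_\varepsilon\,\mathcal F_\varepsilon(u). \tag{2}
$$

*Proof.* **Existence.** Along a minimizing sequence $K$ is bounded, so the sequence is bounded in $H^s(B)$ for every ball $B\subset\Omega$. It is fixed outside $\Omega$. By (B), a subsequence converges almost everywhere in $\mathbb R^d$. By Fatou's lemma, the limit $u$ is a minimizer.

**The equation.** The functional equals $\alpha_\varepsilon K(u)+\int_\Omega V(x,u)\,dx$, where
$$
V(x,t)=\alpha_\varepsilon\varepsilon^{-2s}W(t)+\lambda\big(2-g(x)(3t-t^3)\big).
$$
Since $\partial_tV(x,\pm1)=0$, the function $t\mapsto V(x,Tt)$ is $C^1$ on $\mathbb R$, with bounded derivative $(\partial_tV)(x,Tt)$. For $\varphi\in C_c^\infty(\Omega)$ and $\tau\in\mathbb R$, the function $T(u+\tau\varphi)$ is a competitor. Hence
$$
j(\tau):=\alpha_\varepsilon K(u+\tau\varphi)+\int_\Omega V\big(x,T(u+\tau\varphi)\big)\,dx
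\ \ge\ (\mathcal F_\varepsilon+\lambda P_g)\big(T(u+\tau\varphi)\big)\ \ge\ j(0).
$$
Therefore
$$
0=j'(0)=\alpha_\varepsilon\int_{\mathbb R^d}u\,(-\Delta)^s\varphi\,dx+\int_\Omega\partial_tV(x,u)\,\varphi\,dx .
$$
That is, in the sense of distributions,
$$
(-\Delta)^su+\varepsilon^{-2s}W'(u)=\frac{3\lambda}{\alpha_\varepsilon}\,g\,(1-u^2)\qquad\text{in }\Omega. \tag{3}
$$

**Regularity.** Equation (3) has the form $(-\Delta)^su=f(x,u)$ with $f\in C^2$. Choose $a\in(0,2s)$ so that none of the numbers $a_k=a+2sk$, $k\ge0$, is an integer. By (C), $u\in C^{a_0}_{\rm loc}(\Omega)$. If $u\in C^{a_k}_{\rm loc}(\Omega)$ and $a_k<2$, then $f(\cdot,u)\in C^{a_k}_{\rm loc}(\Omega)$, and (C) gives $u\in C^{a_{k+1}}_{\rm loc}(\Omega)$. After finitely many steps we obtain $u\in C^2(\Omega)$, so (3) holds pointwise.

**The estimate.** By (3), (1) and $|g|\le1$,
$$
\mathcal G_\varepsilon(u)
\le\frac{9\lambda^2\beta_\varepsilon}{\alpha_\varepsilon^2}\int_\Omega(1-u^2)^2dx
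\le\frac{9C_W\lambda^2\beta_\varepsilon}{\alpha_\varepsilon^2}\int_\Omega W(u)\,dx
\le\frac{9C_W\lambda^2\beta_\varepsilon}{\alpha_\varepsilon^2}\cdot\frac{\varepsilon^{2s}}{\alpha_\varepsilon}\,\mathcal F_\varepsilon(u).
$$
This is (2). ∎

**Proof of Theorem 2.** Write $\chi=\chi_E$, and let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. Since $\chi^2=1$,
$$
2-\chi\,(3t-t^3)=(t-\chi)^2\,(2+\chi t),
$$
and the last factor lies in $[1,3]$ when $|t|\le1$. Also, $|P_g(u)-P_\chi(u)|\le2\|g-\chi\|_1$. Thus, for all $g,u\in X$,
$$
\|u-\chi\|_2^2-2\|g-\chi\|_1\ \le\ P_g(u)\ \le\ 3\|u-\chi\|_2^2+2\|g-\chi\|_1 . \tag{4}
$$

Let $g_\varepsilon\in X\cap C^\infty(\mathbb R^d)$ be the standard mollification of $\chi$ at scale $\varepsilon$. Put
$$
r_\varepsilon=3\|v_\varepsilon-\chi\|_2^2+4\|g_\varepsilon-\chi\|_1,
\qquad
\lambda_\varepsilon=(r_\varepsilon+\theta_\varepsilon)^{-1/3}.
$$
Both $r_\varepsilon$ and $\theta_\varepsilon$ tend to $0$, so
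$$
\lambda_\varepsilon\to\infty,\qquad \lambda_\varepsilon r_\varepsilon\to0,\qquad\lambda_\varepsilon^2\theta_\varepsilon\to0 .
$$

For small $\varepsilon$, let $u_\varepsilon$ be the minimizer given by the Lemma for $\lambda_\varepsilon$, $g_\varepsilon$ and $v_\varepsilon$. Comparing it with $v_\varepsilon$ and using (4), we get
$$
\mathcal F_\varepsilon(u_\varepsilon)+\lambda_\varepsilon\|u_\varepsilon-\chi\|_2^2\ \le\ \mathcal F_\varepsilon(v_\varepsilon)+\lambda_\varepsilon r_\varepsilon . \tag{5}
$$
The three conclusions follow.

- Since $\lambda_\varepsilon r_\varepsilon\to0$, inequality (5) gives $\mathcal F_\varepsilon(u_\varepsilon)\le\mathcal F_\varepsilon(v_\varepsilon)+o(1)$.
- Since $\lambda_\varepsilon\to\infty$ and the right side of (5) is bounded, $u_\varepsilon\to\chi$ in $L^2(\Omega)$. As $u_\varepsilon=v_\varepsilon$ outside $\Omega$, we have $u_\varepsilon\to\chi$ in $L^1_{\rm loc}(\mathbb R^d)$.
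- Since $\lambda_\varepsilon^2\theta_\varepsilon\to0$ and $\mathcal F_\varepsilon(u_\varepsilon)$ is bounded, (2) gives $\mathcal G_\varepsilon(u_\varepsilon)\to0$. ∎

**Proof of Theorem 1.** For the lower bound, let $u_\varepsilon\to\chi_E$ in $L^1_{\rm loc}(\mathbb R^d)$. Then $Tu_\varepsilon\in X$ also converges to $\chi_E$. Since $\mathcal G_\varepsilon\ge0$ and $W\circ T\le W$, (A) gives
$$
\liminf_{\varepsilon\to0}(\mathcal F_\varepsilon+\mathcal G_\varepsilon)(u_\varepsilon)\ge\liminf_{\varepsilon\to0}\mathcal F_\varepsilon(Tu_\varepsilon)\ge\mathcal F_0(E).
$$

For the upper bound, we may assume $\mathcal F_0(E)<\infty$. Take the recovery family $v_\varepsilon$ from (A). By the table, $\theta_\varepsilon\to0$. Theorem 2 therefore gives $u_\varepsilon\to\chi_E$ with
$$
\limsup_{\varepsilon\to0}(\mathcal F_\varepsilon+\mathcal G_\varepsilon)(u_\varepsilon)\le\limsup_{\varepsilon\to0}\mathcal F_\varepsilon(v_\varepsilon)\le\mathcal F_0(E).
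$$
This completes the proof. ∎

**Remark.** For $s>3/4$, the weights of [2, 3] are $\alpha_\varepsilon=\varepsilon^{2s-1}$ and $\beta_\varepsilon=\varepsilon^{4s-3}$. Then $\theta_\varepsilon=1$, and we make no claim about the Γ-limit. Theorem 2 does show, for every $s\in(1/2,1)$ and this $\alpha_\varepsilon$, that no weight $\beta_\varepsilon=o(\varepsilon^{4s-3})$ can produce a curvature term.
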